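\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
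\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ler}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\hn}{\|h\|_{N,k}}
\newcommand{\adm}{\mathrm{adm}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Large Global Solutions of the One-species VMB System]
{Global Classical Solutions and Diffusive Limit of the One-species
Vlasov--Maxwell--Boltzmann System for Large Slowly Varying Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global regularity of the Vlasov--Maxwell--Boltzmann system for large data is an open problem, and the known global classical solutions are small perturbations of spatially homogeneous states. We construct global solutions far from all such states for the one-species hard sphere system in $\R^3$. Let $F_0(y,v)\ge0$ be any Schwartz perturbation of the Maxwellian with unit density and zero current. Its size, its shape in velocity and its temperature ratio are unrestricted. For small $\e$, the datum $F_0(\e x,v)$, and every admissible datum in a Sobolev neighbourhood of fixed radius, generates a unique global classical solution, which returns to equilibrium. We also justify the diffusive limit of these solutions. After a nonlinear initial layer they are approximated, uniformly in time, by a local Maxwellian whose temperature solves a nonlinear heat equation. The current is a damped plasma oscillation, and a magnetic field is generated by the temperature gradient.
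\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}
\hspace*{\fill}

Electrons which collide with each other and move through a uniform background of fixed ions are governed by the one-species Vlasov--Maxwell--Boltzmann (VMB) system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\pt_tF+v\cdot\nabla_xF+(E+v\times B)\cdot\nabla_vF=Q(F,F),\\
&\pt_tE-\curl B=-j[F],\qquad \dv E=\rho[F]-1,\\
&\pt_tB+\curl E=0,\qquad\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $\rho[F]=\int F\,\dd v$ and $j[F]=\int vF\,\dd v$. We consider hard spheres:
\[
Q(f,g)=\iint_{\R^3\times S^2}|v-v_*|\big[f(v')g(v_*')-f(v)g(v_*)\big]\dd\sigma\dd v_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,
\]
where $\dd\sigma$ has total mass one. We write
\[
M_{u,T}(v)=(2\pi T)^{-3/2}e^{-|v-u|^2/(2T)},\qquad \mu=M_{0,1}.
\]

Near the equilibrium $(\mu,0,0)$ the theory is well developed. For two species, global classical solutions were found by Guo \cite{Guo} on the torus and by Strain \cite{Strain} in $\R^3$. Decay rates, soft potentials and polynomial tails are treated in \cite{DS}, \cite{DLYZ} and \cite{CDL}. For \eqref{VMB}, small global solutions are due to Duan \cite{Duan}, and Lei--Zhao \cite{LZ} considered other cutoff kernels. Diffusive limits of small solutions were proved for two species in \cite{Jang,JL}. For one species, Wu--Zhou--Gong--Xu \cite{WZGX} obtained the incompressible Navier--Stokes--Fourier--Maxwell limit for cutoff hard potentials, and Liu--Xu--Zhou \cite{LXZ} recently did so for non-cutoff soft potentials. In these two works $F=\mu+\e\mu^{1/2}f$, where $\e$ is the Knudsen number and $f$ is itself small. The Euler--Maxwell limit is studied in \cite{DYY}.

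Much less is known for large data. The analysis of Ars\'enio--Saint-Raymond \cite{AS} takes place in classes of renormalized solutions, for which regularity and uniqueness are not available. Large smooth solutions of the collisionless relativistic Vlasov--Maxwell system have recently been shown to be global \cite{OAI}, but that result does not include collisions. Even for the Boltzmann equation without fields, global strong solutions away from equilibrium are known only in special regimes. Two examples are weakly inhomogeneous data on the torus \cite{AEP,GMM} and data of large amplitude but small relative entropy \cite{DHWY}. A weakly inhomogeneous result for the VMB system was announced in \cite{Penn}, and the relativistic VMB system near vacuum is treated in \cite{CL}. Diffusive limits in which the temperature variation does not vanish with $\e$ have been studied for neutral gases in connection with the ghost effect: see \cite{BLUY} for the formal theory, \cite{HWWY} for planar diffusion waves and \cite{EGMW} for steady flows.

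In this paper we prove that \eqref{VMB} is globally well posed for arbitrarily large data which are neutral and current-free to leading order, provided that they vary slowly in space. We then identify their hydrodynamic limit. We know of no earlier construction of global classical solutions to a VMB system with spatial variations of arbitrary amplitude.

\subsection{Reformulation of the Problem}
\hspace*{\fill}

We fix functions $F_0,F_1$ of $(y,v)$ and vector fields $E_1,A_1$ of $y$ such that
\begin{equation}\label{data}
\begin{gathered}
F_0\ge0,\qquad F_0-\mu\in\cS(\R^6),\qquad \rho[F_0]=1,\qquad j[F_0]=0,\\
F_1\in\cS(\R^6),\qquad \rho[F_1]=0,\qquad E_1,A_1\in\cS(\R^3),
\end{gathered}
\end{equation}
where $\cS$ is the Schwartz class. None of them is assumed small, and $F_1=E_1=A_1=0$ is allowed. We study \eqref{VMB} with data close to
\[
F=(F_0+\e F_1)(\e x,v),\qquad E=\e E_1(\e x),\qquad B=\e^2(\curl A_1)(\e x).
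\]
Thus $\e$ is the Knudsen number, and the diffusive variables are
\[
y=\e x,\qquad \tau=\e^2t.
\]
The conditions $\rho[F_0]=1$ and $j[F_0]=0$ are what the laws of Gauss and Amp\`ere become when they are written in $(\tau,y)$ and $\e$ is set to zero.

Let $T_0=\frac13\int|v|^2F_0\,\dd v$. Since $F_0$ is bounded and has unit density, $\inf T_0>0$. For $t=O(1)$ the leading dynamics is the homogeneous Boltzmann equation with parameter $y$:
\begin{equation}\label{hom}
\pt_tH=Q(H,H),\qquad H(0)=F_0,\qquad \Lambda_0:=H-M_{0,T_0}.
\end{equation}
The initial layer $\Lambda_0$ decays exponentially in $t$, and so do the fields which it induces,
\begin{equation}\label{layerfields}
E^\ell(t)=\int_t^\infty\sin(s-t)\dv_y\!\int v\otimes v\,\Lambda_0(s)\,\dd v\,\dd s,\qquad
j^\ell=-\pt_tE^\ell,\qquad A^\ell(t)=\int_t^\infty E^\ell\,\dd s.
\end{equation}

On the diffusive scale the unknowns are a temperature $T$, a mean magnetic field $\bar B=\curl\bar A$, and the complex amplitude $U$ of the plasma oscillation
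\[
w(\theta,\tau,y)=\re\big(e^{\ii\theta}U(\tau,y)\big),\qquad\theta=t.
\]
They solve the following triangular system, with all space derivatives in $y$:
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\tfrac32\pt_\tau T=\kappa_0\dv(\sqrt T\,\nabla T),\\
&\pt_\tau\bar A=Y:=\dv\big[(1-c_*/T)\nabla T\otimes\nabla T\big],\\
&2\pt_\tau U=\dv\big(\nu_1(T)\St(U)\big)+U\times\bar B+\ii\mathcal HU.
\end{aligned}\right.
\end{equation}
Here $\St(U)=\nabla U+(\nabla U)^{\mathsf T}-\frac23(\dv U)I$, and $\mathcal H$ is the symmetric operator
\[
\mathcal HU=\curl\curl U-\tfrac53\nabla(T\dv U)+(\Delta T)U+(\dv U)\nabla T-\nabla(U\cdot\nabla T).
\]
The constants $\kappa_0>0$, $c_*\in\R$ and the complex viscosity $\nu_1$, with $\re\nu_1>0$, are determined by $Q$; see \eqref{G1}, \eqref{nu} and \eqref{Sigma}. The initial values are $T(0)=T_0$ and
\begin{equation}\label{limitdata}
U(0)=U_0:=j[F_1]-j^\ell(0)+\ii\big(\nabla T_0+E^\ell(0)-E_1\big),\qquad
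\bar A(0)=A_1+\re U_0-A^\ell(0).
\end{equation}
This problem has a global smooth solution by Lemma \ref{lem:limit}. We mark it with a superscript and write $T^0$, $\bar A^0$, $\bar B^0$, $U^0$, $w^0$.

\subsection{Notations}
\hspace*{\fill}

The positive constants $C$ and $c_0$ may change from line to line. They may depend on the functions in \eqref{data} and on the orders of derivatives and weights, but never on $\e$ or on time. We write $X\lesssim X'$ for $X\le CX'$.

We set $\vv=(1+|v|^2)^{1/2}$ and $\pt^\alpha_\beta=\pt_x^\alpha\pt_v^\beta$. The norm and inner product of $L^2_x$ or $L^2_{x,v}$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The weighted norms are
\[
|f|_k=\|\vv^kf\|_{L^2_v},\qquad \|f\|_*=\|\vv^{1/2}f\|,\qquad
\|f\|_{N,k}^2=\sum_{|\alpha|+|\beta|\le N}\|\vv^k\pt^\alpha_\beta f\|^2,
\]
and $H^N_k$ is the space with norm $\|\cdot\|_{N,k}$. The Leray projection is $\Ler$.

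Put $\cC(f,g)=Q(f,g)+Q(g,f)$. A function $g(v)$ is \emph{microscopic} if $\int(1,v,|v|^2)g\,\dd v=0$. Given $M=M_{u,T}$, we let
\[
V=v-u,\qquad \Theta=V\otimes V-\tfrac13|V|^2I,\qquad Lg=-\cC(M,g),
\]
and we denote by $P$ the projection onto $\mathrm{span}\{M,VM,|V|^2M\}$ along the microscopic functions.

\subsection{Main Results}
\hspace*{\fill}

Our first theorem gives global regularity for large data.

\begin{theorem}\label{thm1}
Assume \eqref{data}, and let $N\ge5$ and $k\ge70$ be integers. There are $\e_0,\delta_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let the data $F^{\rm in}\ge0$, $E^{\rm in}$, $B^{\rm in}=\curl A^{\rm in}$ satisfy $\dv E^{\rm in}=\rho[F^{\rm in}]-1$ and
\[
\delta:=\|F^{\rm in}-(F_0+\e F_1)(\e x,v)\|_{N,k}+\|E^{\rm in}-\e E_1(\e x)\|_{H^N}
+\|A^{\rm in}-\e A_1(\e x)\|_{H^{N+1}}\le\delta_0.
\]
Then \eqref{VMB} has a unique global solution with
\[
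F^\e-\mu\in C([0,\infty);H^N_k)\cap L^2_{\rm loc}([0,\infty);H^N_{k+1/2}),\qquad
(E^\e,B^\e)\in C([0,\infty);H^N).
\]
It is a classical solution, $F^\e\ge0$, and for all $t\ge0$
\begin{equation}\label{thm1est}
\big\|\vv^k\big(F^\e-M_{0,T^0(\e^2t,\e x)}-\Lambda_0(t,\e x,v)\big)\big\|_{L^\infty_{x,v}}
+\|(E^\e,B^\e)\|_{L^\infty_x}\le C(\delta+\e^{1/4}).
\end{equation}
Moreover $(F^\e,E^\e,B^\e)\to(\mu,0,0)$ uniformly in $(x,v)$ as $t\to\infty$.
\end{theorem}

The second theorem describes the hydrodynamic limit.

\begin{theorem}\label{thm2}
Regard the solutions of Theorem \ref{thm1} as functions of $(t,y,v)$, and evaluate the limiting profiles at $\tau=\e^2t$, $\theta=t$. Then
\begin{equation}\label{conv1}
\sup_{t\ge0}\big\|\vv^k\big(F^\e-M_{0,T^0}-\Lambda_0\big)\big\|_{L^2_{y,v}}\le C\e.
\end{equation}
As $\e\to0$, uniformly over the data with $\delta\le\delta_0$,
\begin{gather}
\sup_{t\ge0}\Big\{\big\|\e^{-1}j[F^\e]-w^0-j^\ell\big\|_{L^2_y}
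+\big\|\e^{-1}E^\e-\nabla_yT^0-\pt_\theta w^0-E^\ell\big\|_{L^2_y}\Big\}\to0,\label{conv2}\\
\sup_{0\le t\le\tau_0/\e^2}\big\|\e^{-2}B^\e-\bar B^0+\curl_y(w^0-A^\ell)\big\|_{\dot H^{-1}_y}\to0
\quad\text{for every }\tau_0>0.\label{conv3}
\end{gather}
\end{theorem}

\begin{remark}
The datum $(F_0(\e x,v),0,0)$ is admissible with $\delta=0$. Its relative entropy is
\[
\e^{-3}\iint\big(F_0\log(F_0/\mu)-F_0+\mu\big)\dd y\dd v,
\]
which tends to infinity unless $F_0=\mu$. The quantities $\|F_0-\mu\|_{L^\infty}$ and $\sup T_0/\inf T_0$ are arbitrary. The distribution $F_0$ may vanish on open sets or consist of counter-streaming beams. The additional perturbation of size $\delta_0$ need not vary slowly.
\end{remark}

\begin{remark}
With $\lambda(T)=1-c_*/T$, the second equation of \eqref{limit} reads
\[
\pt_\tau\bar B=\nabla\big(\lambda(T)\Delta T+\tfrac12\lambda'(T)|\nabla T|^2\big)\times\nabla T.
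\]
The right-hand side does not vanish in general. Hence a plasma which starts at rest, in local equilibrium and without fields develops a magnetic field of order $\e^2$.
\end{remark}

\begin{remark}
No coefficient of \eqref{VMB} depends on $\e$, so the Debye length and the skin depth are comparable to the mean free path. In \cite{WZGX,LXZ} the electromagnetic coupling is weakened as $\e\to0$, and this leads to a different limiting system. Our theorems do not cover currents of order one, magnetic fields with a slowly varying part larger than $\e^2$, or collision kernels other than hard spheres.
\end{remark}

\subsection{Difficulties and Innovations}
\hspace*{\fill}

\subsubsection{Screening of the flow}
In a neutral gas, a slowly varying datum of order one sets off a compressible flow. For \eqref{VMB} the electric field balances the pressure gradient, and Amp\`ere's law turns what is left of the motion into an oscillation of amplitude $\e$. The mean velocity is $\curl_xB=O(\e^3)$, so no convective nonlinearity appears in \eqref{limit}. This is why the limiting system is globally regular for all data.

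Slow variation is a known source of large global solutions of the Navier--Stokes equations \cite{CG}, though by another mechanism. Plasma oscillations in the quasineutral limit were analysed in \cite{Grenier}, and nonlinear kinetic initial layers in \cite{Lach}. In our problem the plasma and collision frequencies are comparable, which makes the viscosity $\nu_1$ complex.

\subsubsection{Arbitrary temperature ratio}
No single Gaussian weight is adapted to all the local Maxwellians, and the transport of the local weight produces a term of size $\e\vv^3$. We split the remainder into a Gaussian part and a polynomially weighted part. This device is due to Caflisch \cite{Ca}; for its polynomial form see \cite{GMM,DL}. In addition we damp the Gaussian part at the rate $\omega(t)\vv^6$, where $\int\omega\,\dd t\lesssim1$, and return the damped particles to the polynomial part. The large initial layer is also placed in the polynomial equation.

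\subsubsection{Terms of order $\e$ in the energy}
The background persists for times $\e^{-2}$, so the energy of the remainder may only grow at the rate $\e^2$. Two terms of order $\e$ are not controlled by the dissipation. If $b$ and $c$ are the perturbations of velocity and temperature, they are
\[
\int c\,b\cdot\nabla_x\log T\,\dd x\qquad\text{and}\qquad\int b\cdot(\e w\times B)\,\dd x.
\]
We remove the first by substituting Amp\`ere's law for $b$. The second is resonant, because $b$ and $w$ oscillate at the same frequency. To control it we estimate the vector potential of $B$ in $L^2$, using a corrected canonical momentum. For the Euler--Maxwell system the curl of the canonical momentum is transported by the flow, a fact used in \cite{GM}. The kinetic corrections are constructed in Lemma \ref{lem:potential}. At time $\e^{-3}$ the oscillation and the mean magnetic field are both small in $L^2_x$, and we move them into the remainder.

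\medskip
Section \ref{sec:app} constructs the approximate solutions, and Section \ref{sec:apriori} proves their stability. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:global} and \ref{sec:limit}. The facts about $Q$ which we need are collected in the Appendix.

\section{The Approximate Solutions}\label{sec:app}

Let $I_1=[0,\e^{-3}]$ and $I_2=[\e^{-3},\infty)$. From now on $\e$ is small. In the next proposition, a bound $O(\cdot)$ holds in $L^\infty$ for the function and its $(x,v)$-derivatives up to order $N+4$. For functions of $v$ it includes the weight $\vv^{k+10}$.

\begin{proposition}\label{prop:app}
On each $I_i$ there is a smooth triple $(F^a,E^a,B^a)$ which solves the Maxwell equations in \eqref{VMB} exactly, and such that
\begin{gather*}
F^a=M+pf^a+\Lambda,\qquad M=M_{u,T},\qquad p=(M/T)^{1/2},\\
\pt_tF^a+v\cdot\nabla_xF^a+(E^a+v\times B^a)\cdot\nabla_vF^a-Q(F^a,F^a)=pr+R.
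\end{gather*}
Here $C^{-1}\le T\le C$, the functions $pf^a$ and $pr$ are microscopic, and $u=0$ on $I_2$. There is $\omega(t)>0$ with $\sup\omega+\int_0^\infty\omega\,\dd t\le C$ such that the following statements hold.
\begin{enumerate}
\item $\nabla_xT$, $u$, $\pt_tu$, $E^a$, $B^a$ and $f^a$ are $O(\min\{\e,\sqrt\omega\})$, and their $x$-gradients are $O(\omega)$.
\item $\pt_tT$, $\pt_tB^a$, $E^a-\nabla_xT-\pt_tu$ and $\Lambda$ are $O(\omega)$.
\item $|\rho[F^a]-1|\le C\e$ and $\|F^a\|_{L^1_v}\le3+C\e$.
\item $\int_{I_i}\|r\|_{N,0}^2\,\dd t\le C\e$ and $\int_{I_i}(\|\nabla_xr\|+\|R\|_{N,k})\,\dd t\le C\e^{1/2}$.
\item At $t=0$ we have $B^a=\curl_xA^a$, and the quantity $\delta$ of Theorem \ref{thm1} formed with $(F^a,E^a,A^a)$ is at most $C\e^{1/2}$. At $t=\e^{-3}$ the two triples differ by at most $C\e^{1/4}$ in $H^N_k\times H^N\times H^N$.
\end{enumerate}
\end{proposition}

In the rest of this section, $\nabla$, $\dv$ and $\curl$ act on $y$. Note that $\|\phi(\e x)\|_{L^2_x}=\e^{-3/2}\|\phi\|_{L^2_y}$.

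\subsection{Time Decay for the Limiting System}
\hspace*{\fill}

The initial layer shifts the temperature at order $\e$. To account for this we define
\begin{equation}\label{T1}
3T_1=\int|v|^2F_1\,\dd v-\int_0^\infty\dv\!\int v|v|^2\Lambda_0\,\dd v\,\dd t.
\end{equation}
It is a Schwartz function by the first part of Lemma \ref{lem:layer}, whose proof is independent of this subsection. Until the end of Section \ref{sec:global}, $(T,\bar A,U)$ denotes the solution of \eqref{limit}, \eqref{limitdata} with $T(0)=T_0+\e T_1$.

\begin{lemma}\label{lem:limit}
For small $\e\ge0$ this solution is global and smooth, and $C^{-1}\le T\le C$. For all $l,m\ge0$ and $1<q\le\infty$,
\begin{gather}
\|\pt_\tau^l\nabla^m(T-1)\|_{L^q}\lesssim(1+\tau)^{-l-\frac m2-\frac32(1-\frac1q)},\qquad
\|Y\|_{W^{m,q}}\lesssim(1+\tau)^{-3},\label{Tdecay}\\
\|U\|_{L^2}\lesssim(1+\tau)^{-3/4},\qquad
\sup_\tau\|U\|_{H^m}+\int_0^\infty\|\nabla U\|_{H^m}\,\dd\tau\lesssim1.\label{Udecay}
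\end{gather}
\end{lemma}

\begin{proof}
By the maximum principle, the equation for $T$ is a uniformly parabolic scalar equation in divergence form. It has a global smooth solution, with bounds in all $W^{m,q}$ on bounded time intervals \cite[Chapters IV, V]{LSU}. Nash's $L^1$--$L^\infty$ estimate \cite{Nash} gives \eqref{Tdecay} for $l=m=0$. For $\tau\ge1$ we rescale a parabolic cylinder of radius $\sqrt\tau/2$ to unit size. The interior H\"older and Schauder estimates then bound $\tau^{l+m/2}|\pt_\tau^l\nabla^m(T-1)|$ at its top centre by the mean of $|T-1|$ over the cylinder. This proves the first bound in \eqref{Tdecay}, and the second follows from it. In particular $\bar A$ is bounded in every $W^{m,q}$.

The equation for $U$ is linear and strongly parabolic. The terms $U\times\bar B$ and $\ii\mathcal HU$ are skew-symmetric, and $\|\St(U)\|^2\ge2\|\nabla U\|^2$. Therefore
\begin{equation}\label{Uenergy}
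\frac{\dd}{\dd\tau}\|U\|^2+c_0\|\nabla U\|^2\le0.
\end{equation}
The system with $T=1$ and $\bar B=0$ contracts each Fourier mode. For bounded $|\xi|$, the Fourier transform of the remaining terms is at most
\[
C\big(\|T-1\|_{H^1}+\|\nabla^2T\|_{L^{6/5}}+\|\bar B\|_{L^{6/5}}\big)\|\nabla U\|\lesssim\|\nabla U\|.
\]
Hence $|\widehat U(\tau,\xi)|\lesssim n(\tau):=1+\int_0^\tau\|\nabla U\|$ for such $\xi$. Schonbek's splitting \cite{Schonbek} of \eqref{Uenergy} at $|\xi|^2=3/(c_0(1+\tau))$ yields
\[
\frac{\dd}{\dd\tau}\big((1+\tau)^3\|U\|^2\big)\lesssim(1+\tau)^{1/2}n^2,\qquad\text{so}\qquad
\|U\|\lesssim(1+\tau)^{-3/4}n.
\]
By \eqref{Uenergy} again, $n(2\tau)-n(\tau)\lesssim\tau^{1/2}\|U(\tau)\|\lesssim\tau^{-1/4}n(\tau)$ for $\tau\ge1$. Iterating over dyadic times shows that $n$ is bounded. This proves the first bound in \eqref{Udecay}, and then \eqref{Uenergy} gives $\int(1+\tau)^{5/4}\|\nabla U\|^2\dd\tau\lesssim1$.

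For $m\ge1$ we differentiate the equation and estimate undifferentiated factors $U$ in $L^6$. This gives
\[
\frac{\dd}{\dd\tau}\|\nabla^mU\|^2+c_0\|\nabla^{m+1}U\|^2\lesssim\|\nabla U\|_{H^{m-1}}^2.
\]
By induction, $\|U\|_{H^m}$ and $\int(1+\tau)^{5/4}\|\nabla U\|_{H^m}^2\dd\tau$ are bounded. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The Outer Expansion}
\hspace*{\fill}

On $I_1$ we use the solution $(T,\bar A,U)$ of Lemma \ref{lem:limit}. On $I_2$ we use another solution of \eqref{limit}, namely the same $T$ together with
\[
U=0,\qquad\bar A=-\int_\tau^\infty Y.
\]
The construction below applies to both.

We call $\psi(T,V/\sqrt T)$ a \emph{velocity profile} if $T\mapsto\mu^{-1/2}\psi(T,\cdot)$ is smooth with values in $\cS(\R^3)$. By Lemma \ref{lem:gauss} and scaling, velocity profiles are preserved by $\pt_T$, $\nabla_V$, multiplication by $V$, $Q$ and $P$. Microscopic ones are also preserved by $L^{-1}$ and $(L+\ii)^{-1}$.

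Let $\fD$ be the class of trigonometric polynomials in $\theta$ whose coefficients, with all their $(\tau,y)$-derivatives, are bounded in $(L^1\cap L^\infty)(\e^2I_i;L^2_y)$ uniformly in $\e$. It is stable under differentiation and under multiplication by functions with bounded derivatives. By Lemma \ref{lem:limit}, the equation for $U$ and the inequality $\|U\|_{L^\infty}\lesssim\|\nabla U\|_{H^1}$,
\begin{equation}\label{classD}
\nabla T,\quad\pt_\tau T,\quad\nabla w,\quad\pt_\tau w,\quad w\otimes\bar B,\quad\pt_\tau\bar B,\quad\e\bar B\ \in\ \fD.
\end{equation}
On $I_1$ the last inclusion holds because $\tau\le1/\e$. On $I_2$ we even have $\bar B\in\fD$.

We take $u=\e w$. In the variables $(\theta,\tau,y,V)$, with $\pt_t=\pt_\theta+\e^2\pt_\tau$, our ansatz is
\begin{equation}\label{ansatz}
\begin{aligned}
G&=M+\e G_1+\e^2G_2+\e^3G_3,\qquad G_2=\rho_2M+T_2\pt_TM+G_2^\perp,\qquad G_3=\frac{J\cdot V}TM,\\
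E^o&=\e\nabla T+\e\pt_tw+\e^3(\bar e+\pt_tA_3),\qquad B^o=\e^2\curl(\bar A-w-\e^2A_3).
\end{aligned}
\end{equation}
Here $G_1$ and $G_2^\perp$ are microscopic, and $T_2,\bar e,A_3\in\fD$ are chosen below. The field $\bar e$ is independent of $\theta$, and we put $e=\bar e+\pt_\theta A_3$. We \emph{define} $\rho_2$ and $J$ by requiring the laws of Gauss and Amp\`ere to hold exactly. Since $\pt_\theta^2w=-w$, this gives, up to terms in $\e^2\fD$,
\begin{equation}\label{rhoJ}
\rho_2=\Delta T+\pt_\theta\dv w,\qquad
J=\curl(\bar B-\curl w)-\pt_\tau\nabla T-2\pt_\theta\pt_\tau w-\pt_\theta e-\rho_2w.
\end{equation}
Faraday's law holds as soon as
\begin{equation}\label{faraday}
\curl\bar e=-\curl Y.
\end{equation}
The residual of the kinetic equation is
\begin{equation}\label{Ro}
R^o=\pt_tG+\e(V+\e w)\cdot\nabla G+(Z+V\times B^o-\e^2V\cdot\nabla w)\cdot\nabla_VG-Q(G,G),
\end{equation}
where $Z=E^o+\e w\times B^o-\e\pt_tw-\e^3w\cdot\nabla w$. Up to terms in $\e^5\fD$,
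\[
Z=\e\nabla T+\e^3Z_3,\qquad Z_3=e+w\times\bar B-\tfrac12\nabla|w|^2.
\]

\emph{Order $\e$.} We must solve $LG_1=-V\cdot\nabla M-\nabla T\cdot\nabla_VM$. The right-hand side is microscopic, and we obtain
\begin{equation}\label{G1}
G_1=-L^{-1}\Big[\frac{|V|^2-5T}{2T^2}\,V\cdot\nabla T\,M\Big],\qquad
\int\frac{|V|^2}2VG_1\,\dd V=-\kappa_0\sqrt T\,\nabla T.
\end{equation}
The second identity defines $\kappa_0>0$. The function $G_1$ is odd in $V$ and independent of $\theta$.

\emph{Order $\e^2$.} Choose $T_2=\pt_\theta(w\cdot\nabla T+\frac23T\dv w)$. Then
\[
(\pt_\theta T_2+w\cdot\nabla T)\pt_TM-(\dv w)M+\frac{V\otimes V:\nabla w}TM=\frac{\Theta:\nabla w}TM,
\]
and the equation to be solved is
\[
(\pt_\theta+L)G_2^\perp=-\frac{\Theta:\nabla w}TM-\Psi,\qquad
\Psi=\pt_\tau T\,\pt_TM+V\cdot\nabla G_1+\nabla T\cdot\nabla_VG_1-Q(G_1,G_1).
\]
The function $\Psi$ is even in $V$ and has zero mass. Its energy vanishes by the first equation of \eqref{limit}. So we may take
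\[
G_2^\perp=-T^{-1}\re\big[e^{\ii\theta}\nabla U:(L+\ii)^{-1}(\Theta M)\big]-L^{-1}\Psi.
\]
Define the viscosities at frequency $s=0$ and $s=1$ by
\begin{equation}\label{nu}
\nu_s(T)=\frac1{10T}\int\Theta:(L+\ii s)^{-1}(\Theta M)\,\dd V.
\end{equation}
They have positive real part, because $L$ is self-adjoint and positive on microscopic functions. By isotropy,
\[
\Pi_2:=\int V\otimes V\,G_2^\perp\,\dd V=\Sigma-\re\big[e^{\ii\theta}\nu_1\St(U)\big],\qquad
\Sigma:=-\int\Theta L^{-1}\Psi\,\dd V.
\]
For hard spheres $L$ scales like $\sqrt T$. Hence $T^{3/2}L^{-1}\Psi$ is linear in $\nabla^2T/T$ and $\nabla T\otimes\nabla T/T^2$, with coefficients depending only on $V/\sqrt T$. By isotropy there are constants $c_1$ and $c_*$ such that
\begin{equation}\label{Sigma}
\Sigma=c_1\big(\nabla^2T-\tfrac13\Delta T\,I\big)+\frac{c_*}T\big(\nabla T\otimes\nabla T-\tfrac13|\nabla T|^2I\big).
\end{equation}

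\emph{Order $\e^3$.} The coefficient of $\e^3$ in \eqref{Ro} is
\begin{align*}
&\pt_\theta G_3+V\cdot\nabla G_2+\nabla T\cdot\nabla_VG_2+Z_3\cdot\nabla_VM\\
&\quad+(\pt_\tau+w\cdot\nabla)G_1+\big(V\times(\bar B-\curl w)-V\cdot\nabla w\big)\cdot\nabla_VG_1-\cC(G_1,G_2).
\end{align*}
It is odd in $V$, and its second line has zero momentum. It is therefore microscopic if
\[
\pt_\theta J+\nabla(\rho_2T+T_2)+\dv\Pi_2-\rho_2\nabla T-Z_3=0.
\]
With the values \eqref{rhoJ}, this condition becomes
\begin{align*}
(1+\pt_\theta^2)e={}&2\pt_\tau w-\pt_\theta\curl\curl w-\pt_\theta(\rho_2w)-w\times\bar B\\
&+\nabla\big(\rho_2T+T_2+\tfrac12|w|^2\big)-\rho_2\nabla T+\dv\Pi_2.
\end{align*}
The right-hand side belongs to $\fD$ and contains the harmonics $0$, $1$ and $2$ in $\theta$. Its first harmonic vanishes precisely by the third equation of \eqref{limit}. Its second harmonic determines $A_3\in\fD$. Its mean gives
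\[
\bar e=\nabla\big(T\Delta T+\tfrac14|U|^2\big)-\Delta T\,\nabla T+\dv\Sigma.
\]
By \eqref{Sigma}, $\bar e+Y$ is a gradient, so \eqref{faraday} holds.

\emph{Higher orders.} The residual $R^o$ is a finite sum of velocity profiles multiplied by functions of $(\theta,\tau,y)$. The terms without a factor from the first six entries of \eqref{classD}, or a derivative of one, arise from $\bar B$ alone. They are
\[
\e^4\frac{V\otimes V:\nabla\curl\bar B}TM,
\]
which is microscopic because $\dv\curl\bar B=0$, and terms of order at least $\e^5$ which are quadratic in $\bar B$. Since $\e\bar B\in\fD$, we conclude that
\begin{equation}\label{Rsize}
R^o\text{ has coefficients in }\e^3\fD,\qquad PR^o\text{ has coefficients in }\e^4\fD.
\end{equation}

\subsection{The Initial Layer}
\hspace*{\fill}

On $I_1$ we expand the outer solution at $\tau=0$, with $v$ fixed. Let $w_0=\re(e^{\ii t}U_0)$ and $M_0=M_{0,T_0}$. Then
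\begin{equation}\label{freeze}
G=M_0+\e G^1+O(\e^2(1+t)),\qquad E^o=\e E^1+O(\e^2(1+t)),\qquad B^o=O(\e^2),
\end{equation}
with all derivatives and polynomial weights, where
\[
G^1=T_1\pt_TM_0+\frac{w_0\cdot v}{T_0}M_0+G_1\big|_{T=T_0,\,V=v},\qquad E^1=\nabla T_0+\pt_tw_0.
\]
Let $\Lambda_1$ solve the linear equation
\begin{equation}\label{Lambda1}
\pt_t\Lambda_1=\cC(H,\Lambda_1)+\cC(G^1,\Lambda_0)-v\cdot\nabla\Lambda_0-E^1\cdot\nabla_v\Lambda_0-E^\ell\cdot\nabla_vH,\qquad
\Lambda_1(0)=F_1-G^1(0).
\end{equation}

\begin{lemma}\label{lem:layer}
Every seminorm of $\Lambda_0(t)$ in $\cS(\R^6)$ decays exponentially in $t$. The same holds for $\Lambda_1$. Moreover $\rho[\Lambda_1]=0$ and $j[\Lambda_1]=j^\ell$.
\end{lemma}

\begin{proof}
\emph{Step 1. A linear estimate.} Fix $y$ and $j\ge64$. Let $\tilde H$ be $H$ or $(H+M_0)/2$. By Lemma \ref{lem:hom}, $|\tilde H-M_0|_{j+3}\lesssim e^{-c_0t}$ uniformly in $y$. Suppose that
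\[
\pt_t\phi=\cC(\tilde H,\phi)+\psi,\qquad|\phi(0)|_j\le K,\qquad|\psi|_j+|P\phi|_j\le Ke^{-c_0t},
\]
where $P$ and $L$ refer to $M_0$. We claim that $|\phi|_j\lesssim Ke^{-c_0t}$ with a smaller $c_0$.

With $\chi$ from Lemma \ref{lem:poly}, write $\phi=g+h$, where $g(0)=0$ and
\[
\pt_tg+Lg=\chi h,\qquad\pt_th=\cC(\tilde H,h)-\chi h+\cC(\tilde H-M_0,g)+\psi.
\]
Let $|g|$ be the norm of $g$ in $L^2(M_0^{-1}\dd v)$. Since $Pg=P\phi-Ph$, Lemmas \ref{lem:gauss} and \ref{lem:poly} give
\[
\frac{\dd}{\dd t}|g|^2+c_0|g|^2\lesssim|h|_j^2+K^2e^{-c_0t},\qquad
\frac{\dd}{\dd t}|h|_j^2+c_0|h|_j^2\lesssim e^{-c_0t}(|g|^2+K^2).
\]
We add a small multiple of the first inequality to the second. Gronwall's lemma proves the claim.

\emph{Step 2. The term $\Lambda_0$.} It is microscopic and solves $\pt_t\Lambda_0=\cC((H+M_0)/2,\Lambda_0)$. Step 1 applies with $K=C_l(1+|y|)^{-l}$ for any $l$. A derivative $\phi=\pt_y^\alpha\pt_v^\beta\Lambda_0$ is again microscopic. It solves $\pt_t\phi=\cC(H,\phi)+\psi$, where each term of $\psi$ contains a lower derivative of $\Lambda_0$. Induction gives the assertion for $\Lambda_0$. In particular the fields \eqref{layerfields} decay exponentially in $\cS(\R^3)$, and $T_1\in\cS(\R^3)$.

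\emph{Step 3. The term $\Lambda_1$.} The moments of \eqref{Lambda1} are $\pt_t\rho[\Lambda_1]=0$ and
\[
\pt_tj[\Lambda_1]=E^\ell-\dv\!\int v\otimes v\,\Lambda_0\,\dd v=-\pt_t^2E^\ell,\qquad
\pt_t\!\int|v|^2\Lambda_1\,\dd v=-\dv\!\int v|v|^2\Lambda_0\,\dd v.
\]
By \eqref{limitdata} and \eqref{T1}, we get $\rho[\Lambda_1]=0$ and $j[\Lambda_1]=j^\ell$, and the energy of $\Lambda_1$ decays exponentially in $\cS(\R^3)$. Step 1 and the same induction apply.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:app}}]
On $I_2$ we take $(F^a,E^a,B^a)=(G,E^o,B^o)$. On $I_1$ we take
\begin{gather*}
F^a=G+\Lambda_0+\e\Lambda_1+\big(\e^2\dv E^\ell+\e^3v\cdot\curl\curl A^\ell\big)\mu,\\
E^a=E^o+\e E^\ell,\qquad B^a=B^o+\e^2\curl A^\ell.
\end{gather*}
The Maxwell equations still hold, by \eqref{layerfields} and Lemma \ref{lem:layer}. Let $R^\ell$ be the change in the kinetic residual caused by the added terms, with $R^\ell=0$ on $I_2$. Each term of $R^\ell$ contains an exponentially decaying factor. By \eqref{freeze}, the orders $1$ and $\e$ cancel because of \eqref{hom} and \eqref{Lambda1}. Hence $\|R^\ell\|_{N,k}\lesssim\e^{1/2}e^{-c_0t}$.

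We set
\[
pf^a=\e G_1,\qquad\Lambda=F^a-M-\e G_1,\qquad pr=(I-P)R^o,\qquad R=PR^o+R^\ell.
\]
Statement (4) follows from \eqref{Rsize}, since $\dd x\,\dd t=\e^{-5}\dd y\,\dd\tau$ and $\nabla_x=\e\nabla_y$. Statements (1) and (2) follow from \eqref{classD} and \eqref{ansatz}, with
\[
\omega(t)=e^{-c_0t}+\e^2\varphi(\e^2t)+\e^3\mathbf 1_{I_1}(t).
\]
Here $\varphi$ is the sum of $\|U\|_{L^\infty}$ and of finitely many $L^\infty_y$ norms of coefficients of elements of $\fD$, so it is bounded in $L^1\cap L^\infty$. Statement (3) holds because $F^a=M+H-M_0+O(\e)$.

At $t=0$ the choices \eqref{limitdata} and \eqref{Lambda1} give
\[
F^a=F_0+\e F_1+O(\e^2),\qquad E^a=\e E_1+O(\e^2),\qquad
A^a:=\e(\bar A-w+A^\ell-\e^2A_3)=\e A_1+O(\e^2)
\]
in all weighted Sobolev norms in $(y,v)$. These errors are $O(\e^{1/2})$ in the variable $x$. At $\tau=1/\e$ the two triples differ by terms of order $\e^2$ and by terms containing a factor $\e w$ or $\e\pt_\theta w$. By \eqref{Udecay}, the latter have norm at most $C\e^{-1/2}(\|U\|_{L^2_y}+\e)\lesssim\e^{1/4}$. This proves (5).
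\end{proof}

\section{The a Priori Estimates}\label{sec:apriori}

We work on one of the intervals $I_i$, with left endpoint $t_0$. Space derivatives now act on $x$. We look for the solution in the form
\[
F^\e=F^a+pf+h,\qquad E^\e=E^a+E,\qquad B^\e=B^a+B.
\]
Introduce
\begin{gather*}
\cT=\pt_t+v\cdot\nabla_x+(E^\e+v\times B^\e)\cdot\nabla_v,\qquad\Phi=-\cT\log p,\qquad\zeta=\omega(t)\vv^6,\\
\bL f=p^{-1}L(pf),\qquad\bP f=p^{-1}P(pf),\qquad f^\perp=f-\bP f,\qquad\Gamma(f_1,f_2)=p^{-1}Q(pf_1,pf_2).
\end{gather*}
Then $\bP$ is an orthogonal projection in $L^2_v$. With the notation $[\psi]=\int\psi pf\,\dd v$,
\[
\bP f=\Big(Ta+b\cdot V+c\,\frac{|V|^2-3T}{2T}\Big)p,\qquad a=[1],\quad b=[V],\quad c=\big[\tfrac13|V|^2-T\big].
\]
By Proposition \ref{prop:app}, Lemma \ref{lem:poly} applies to $F^a(t,x,\cdot)$ with a cutoff $\chi(v)$ independent of $(t,x,\e)$. We require
\begin{equation}\label{split}
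\left\{\begin{aligned}
&(\cT-\Phi+\bL+\zeta)f=(E+u\times B)\cdot Vp+\cN+p^{-1}\chi h-r,\\
&(\cT+\chi)h=\cC(F^a+pf,h)+Q(h,h)+\cC(\Lambda,pf)-(E+v\times B)\cdot\nabla_v\Lambda+\zeta pf-R,\\
&\pt_tE-\curl B=-b-ua-j[h],\qquad\dv E=a+\rho[h],\\
&\pt_tB+\curl E=0,\qquad\dv B=0,
\end{aligned}\right.
\end{equation}
where
\[
\cN=\Gamma(f,f)+\Gamma(f^a,f)+\Gamma(f,f^a)-p^{-1}(E+v\times B)\cdot\nabla_v(pf^a).
\]
Multiplying the first equation by $p$ and adding the second, we recover \eqref{VMB}. Since $pf^a$ is microscopic, $\bP\cN=0$.

On $I_1$ we also use the vector potential $\cA$, defined by $\curl\cA=B$ and $\dv\cA=0$. It satisfies $\pt_t\cA=-\Ler E$. The energy and the dissipation rate are
\[
\cE=\|f\|_{N,0}^2+\|(E,B)\|_{H^N}^2+\|\cA\|^2,\qquad\cD=\sum_{i=0}^6d_i^2,
\]
where
\begin{gather*}
d_0=\sum_{|\alpha|\le N}\|\pt^\alpha f^\perp\|_*,\qquad d_1=\|\nabla(b,c)\|_{H^{N-1}},\qquad d_2=\|a\|_{H^N},\qquad d_3=\|\nabla E\|_{H^{N-2}},\\
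d_4=\|\nabla^2B\|_{H^{N-3}},\qquad d_5=\|f^\perp\|_{N,1/2},\qquad d_6=\|\nabla B\|.
\end{gather*}
On $I_2$ the terms $\|\cA\|^2$ and $d_6$ are omitted. The result of this section is the following stability estimate.

\begin{proposition}\label{prop:stab}
There are $\delta_1,C>0$ such that the following holds for small $\e$. If a solution of \eqref{split} satisfies
\begin{equation}\label{apriori}
\cE+\hn^2\le\delta_1^2
\end{equation}
on $[t_0,t_1]\subset I_i$, then
\[
\sup_{[t_0,t_1]}\big(\cE+\hn^2\big)+\int_{t_0}^{t_1}\big(\cD+\hn^2\big)\dd t
\le C\big(\cE(t_0)+\|h(t_0)\|_{N,k}^2+\e\big).
\]
\end{proposition}

We assume \eqref{apriori} with $\delta_1\le1$ throughout this section.

\subsection{Error Terms and Moment Equations}
\hspace*{\fill}

Set
\begin{align*}
\varrho&=\sqrt{\omega\cE}+(\e+\sqrt\cE)\sqrt\cD+\hn+\|r\|_{N,0},\\
\cR&=\omega\cE+(\e+\sqrt\cE)\cD+(\hn+\|\nabla r\|)\sqrt\cE+\hn^2+\|r\|_{N,0}^2.
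\end{align*}
A quantity is \emph{admissible} if it is bounded by $\eta\cD+C_\eta\cR$ for every $\eta>0$. We denote such quantities by $\adm$. For example, $\varrho(\sqrt\cD+\varrho)$ is admissible. We shall construct functionals $\cI_0,\dots,\cI_6$ such that
\begin{equation}\label{chain}
\frac{\dd}{\dd t}\cI_i+c_0d_i^2\le C\sum_{l<i}d_l\sqrt\cD+\adm.
\end{equation}

We first record some bounds. Every $x$-derivative of $p$ or $\bP$ carries a factor $\min\{\e,\sqrt\omega\}$, so
\begin{equation}\label{gradf}
\|\nabla_xf\|_{N-1,1/2}\lesssim\sqrt\cD+\sqrt{\omega\cE}.
\end{equation}
In products we put the factor with fewer derivatives in $L^\infty_x$ and use $\|\phi\|_{L^\infty_x}\lesssim\|\nabla_x\phi\|_{H^1_x}$. In $\Gamma(f,f)$ we split the factor carrying the weight $\vv^{1/2}$ into $\bP f+f^\perp$. Lemma \ref{lem:gauss} then gives
\begin{equation}\label{Nbound}
\|\cN\|_{N,-1/2}\lesssim\varrho.
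\end{equation}

By Proposition \ref{prop:app},
\begin{equation}\label{TV}
\cT T=V\cdot\nabla T+O(\omega),\qquad\cT V=\nabla T+E+u\times B+V\times B^\e+O(\omega\vv),
\end{equation}
where the error terms depend only on the approximate solution. Since $-2\log p=\frac52\log T+|V|^2/(2T)$ up to a constant,
\begin{equation}\label{Phi}
2\Phi=\frac{7T-|V|^2}{2T^2}\,V\cdot\nabla T+\frac{V\cdot(E+u\times B)}T+O(\omega\vv^2).
\end{equation}
The part of $\Phi$ which does not contain $(E,B)$ is $O(\sqrt\omega\vv^3)$, and so are its derivatives. It is absorbed by $\zeta$ as follows. For every $\eta'>0$ we have $\vv^5\le\eta'\vv^6+C_{\eta'}$. Hence, if $\|\phi\|\lesssim\sqrt\cE$, then for any fixed $\eta'>0$
\begin{equation}\label{zeta}
(\sqrt\cD+\varrho)\sqrt\omega\,\|\vv^{5/2}\phi\|+\omega\|\vv^{5/2}\phi\|^2\le\eta'\|\zeta^{1/2}\phi\|^2+\adm.
\end{equation}

Let $\psi M$ be a velocity profile. Testing the first equation of \eqref{split} with $\psi p$ gives
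\begin{equation}\label{moment}
\begin{gathered}
\pt_t[\psi]+\dv[V\psi]+\int\psi p\,\bL f\,\dd v-(E+u\times B)\cdot\int\psi Vp^2\,\dd v=\cX_\psi,\\
\cX_\psi:=-\dv(u[\psi])+[\cT\psi-\zeta\psi]+\int\psi(p\cN+\chi h-pr)\,\dd v.
\end{gathered}
\end{equation}
By \eqref{gradf}--\eqref{TV}, $\|\cX_\psi\|_{H^{N-1}}\lesssim\varrho$. Put $\Pi=[\Theta]$ and $\mathsf q=[\frac12(|V|^2-5T)V]$. These are moments of $f^\perp$, so $\|(\Pi,\mathsf q)\|_{H^N}\lesssim d_0$. With errors measured in $H^{N-1}$, \eqref{moment} yields
\begin{equation}\label{fluid}
\begin{gathered}
\pt_ta+\dv b=O(\varrho),\qquad\pt_tb-E+T\nabla a+\nabla c+\dv\Pi=O(\varrho),\\
\pt_tc+\tfrac23(T\dv b+\dv\mathsf q)=O(\varrho),\\
\pt_t\Pi+T\St(b)=O(d_0+\varrho),\qquad\pt_t\mathsf q+\tfrac52T\nabla c=O(d_0+\varrho).
\end{gathered}
\end{equation}

\subsection{Fundamental Energy Estimate}
\hspace*{\fill}

\begin{lemma}\label{lem:I0}
Let $z=\frac32\nabla\log T$. Then \eqref{chain} holds for $i=0$ with
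\[
\cI_0=\frac12\sum_{|\alpha|\le N}\big(\|\pt^\alpha f\|^2+\|\pt^\alpha(E,B)\|^2\big)
-\int c\,z\cdot E\,\dd x-\int\frac{c|b|^2}{2T}\,\dd x.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. No derivatives.} We multiply the equations for $f$, $E$, $B$ by $f$, $E$, $B$. Since $\langle E\cdot Vp,f\rangle=\langle E,b\rangle$, the leading coupling cancels, and
\begin{align*}
&\frac12\frac{\dd}{\dd t}\big(\|f\|^2+\|(E,B)\|^2\big)+c_0\|f^\perp\|_*^2+\|\zeta^{1/2}f\|^2\\
&\qquad\le\langle\Phi f,f\rangle+\langle u\times B,b\rangle+\langle\cN-r,f^\perp\rangle+\langle p^{-1}\chi h,f\rangle-\langle E,ua+j[h]\rangle.
\end{align*}
The last three terms are bounded by $C(\varrho\sqrt\cD+\hn\sqrt\cE)$, so they are admissible. The second term vanishes on $I_2$. On $I_1$ it is admissible because
\[
|\langle u\times B,b\rangle|=|\langle\cA,\curl(b\times u)\rangle|\lesssim\sqrt\cE\,\big(\sqrt\omega\,d_1+\omega\sqrt\cE\big).
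\]

In $\langle\Phi f,f\rangle$, the terms containing $f^\perp$ are bounded by
\[
Cd_0\Big(\sqrt\omega\,\|\vv^{5/2}f\|+\|(E,B)\|_{H^2}(d_0+d_1+d_2)\Big),
\]
to which \eqref{zeta} applies. For the remaining term we use \eqref{Phi} and the fact that the first three moments of $|V|^2/T$ with respect to $M$ are $3$, $15$ and $105$. We find
\[
\langle\Phi\bP f,\bP f\rangle=\int a\,b\cdot\nabla T-\int c\,z\cdot b+\int\Big(a+\frac cT\Big)b\cdot(E+u\times B)+O(\omega\cE).
\]
Note that $\||b|(|a|+|b|+|c|+|E|)\|\lesssim\sqrt\cE\sqrt\cD$, by the $L^6$--$L^3$ H\"older inequality. Since $\|a\|\le d_2$, all terms containing $a$ or $u\times B$ are admissible. Two terms are left.

In the first we substitute Amp\`ere's law $b=\curl B-\pt_tE+O(\varrho)$. As $\curl z=0$,
\[
-\int c\,z\cdot b=\frac{\dd}{\dd t}\int c\,z\cdot E-\int B\cdot(\nabla c\times z)-\int\pt_t(cz)\cdot E+O(\sqrt{\omega\cE}\,\varrho).
\]
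Here $|z|\lesssim\sqrt\omega$, $|\pt_tz|\lesssim\omega$, and $\|\pt_tc\|\lesssim\sqrt\cD+\varrho$ by \eqref{fluid}. So everything except the time derivative is admissible.

In the second we substitute $E=\pt_tb+O(\sqrt\cD+\varrho)$, as is done for the corresponding cubic term in \cite{Duan,WZGX}. This gives
\[
\int\frac cT\,b\cdot E=\frac{\dd}{\dd t}\int\frac{c|b|^2}{2T}-\frac12\int|b|^2\pt_t\Big(\frac cT\Big)+\adm
=\frac{\dd}{\dd t}\int\frac{c|b|^2}{2T}+\adm.
\]

\emph{Step 2. Space derivatives.} Let $1\le|\alpha|\le N$. We apply $\pt^\alpha$ to the equations and multiply by $\pt^\alpha(f,E,B)$. By \eqref{gradf}, $\|\pt^\alpha f\|_*\lesssim\sqrt\cD+\varrho$. By Lemma \ref{lem:gauss},
\[
\langle\bL\pt^\alpha f,\pt^\alpha f\rangle\ge c_0\|\pt^\alpha f^\perp\|_*^2-C\omega\cE.
\]

The following terms are $O(\varrho)$ in the norm $\|\vv^{-1/2}\cdot\|$, and hence contribute admissible errors.
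\begin{itemize}
\item The commutator of $\pt^\alpha$ with $\bL$ and with $(E^a+v\times B^a)\cdot\nabla_v$. Applied to $f$, these are bounded by $C\min\{\e,\sqrt\omega\}(\sqrt\cD+\sqrt\cE)$.
\item The commutator of $\pt^\alpha$ with $(E+v\times B)\cdot\nabla_v$ applied to $f$, and the part of $\pt^\alpha(\Phi f)$ containing $(E,B)$. These are bounded by $C\|(E,B)\|_{H^N}\|\nabla_xf\|_{N-1,1/2}$.
\item The terms $\pt^\alpha(\cN+p^{-1}\chi h-r)$ and $\pt^\alpha((E+u\times B)\cdot Vp)-\pt^\alpha E\cdot Vp$.
\end{itemize}
The rest of $\pt^\alpha(\Phi f)$ is treated by \eqref{zeta}, with $\phi=\pt^{\alpha'}f$ and $\alpha'\le\alpha$.

It remains to consider the coupling with the Maxwell equations,
\[
\Big\langle\pt^\alpha E,\int Vp\,\pt^\alpha f\,\dd v-\pt^\alpha b\Big\rangle-\langle\pt^\alpha E,\pt^\alpha(ua+j[h])\rangle.
\]
The second product is bounded by $C\sqrt\cE(\sqrt\omega\,d_2+\hn)$. In the first, at least one derivative falls on $Vp$. For $|\alpha|=1$ it is bounded by $Cd_3\sqrt{\omega\cE}$. For $|\alpha|\ge2$, either $f$ is differentiated or $Vp$ is differentiated twice, so it is bounded by $C\sqrt\cE(\sqrt{\omega\cD}+\omega\sqrt\cE)$. All of these are admissible.

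We sum over $|\alpha|\le N$ and choose $\eta'$ in \eqref{zeta} small. The lemma follows.
\end{proof}

\subsection{Macroscopic Dissipation and Velocity Derivatives}
\hspace*{\fill}

The next lemma uses the interaction functionals of \cite{Guo,Duan}, here with a variable temperature.

\begin{lemma}\label{lem:I14}
Inequality \eqref{chain} holds for $i=1,2,3,4$ with
\begin{gather*}
\cI_1=\sum_{|\alpha|\le N-1}\big(\langle\pt^\alpha\Pi,\nabla\pt^\alpha b\rangle+\langle\pt^\alpha\mathsf q,\nabla\pt^\alpha c\rangle\big),\qquad
\cI_2=\sum_{|\alpha|\le N-1}\langle\pt^\alpha b,\nabla\pt^\alpha a\rangle,\\
\cI_3=-\sum_{1\le|\alpha|\le N-1}\langle\pt^\alpha b,\pt^\alpha E\rangle,\qquad
\cI_4=-\sum_{1\le|\alpha|\le N-2}\langle\pt^\alpha E,\curl\pt^\alpha B\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
We use \eqref{fluid} and the Maxwell equations. Commutators of $\pt^\alpha$ with $T$ are $O(\e\sqrt\cD)$ and give admissible errors.

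In $\frac{\dd}{\dd t}\cI_1$, the time derivatives of $\Pi$ and $\mathsf q$ contribute
\[
-\sum_\alpha\int T\big(\tfrac12|\St(\pt^\alpha b)|^2+\tfrac52|\nabla\pt^\alpha c|^2\big)\dd x+O\big((d_0+\varrho)d_1\big),
\]
and the sum is at least $c_0d_1^2$. After an integration by parts, $\pt_tb-E$ and $\pt_tc$ contribute $O(d_0(\sqrt\cD+\varrho))$. Finally $\langle\pt^\alpha\Pi,\nabla\pt^\alpha E\rangle=O(d_0d_3)$, where we integrate by parts if $|\alpha|=N-1$.

In $\frac{\dd}{\dd t}\cI_2$, the part $E-T\nabla a$ of $\pt_tb$ contributes, by Gauss's law,
\[
-\sum_\alpha\big(\|\pt^\alpha a\|^2+\|\sqrt T\,\nabla\pt^\alpha a\|^2\big)+\adm.
\]
The other terms are $O((d_0+d_1+\varrho)(\sqrt\cD+\varrho))$.

In $\frac{\dd}{\dd t}\cI_3$, the derivative $\pt_tb$ contributes at most $-c_0d_3^2+C(d_0+d_1+d_2+\varrho)d_3$. The derivative $\pt_tE$ contributes $O(d_1(d_1+d_4+\varrho))$, where the curl is moved onto $b$ if $|\alpha|\ge2$.

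Lastly,
\[
\frac{\dd}{\dd t}\cI_4\le\sum_\alpha\big(\|\curl\pt^\alpha E\|^2-\|\curl\pt^\alpha B\|^2\big)+C(d_1+\varrho)d_4.
\]
Since $\dv B=0$, this is \eqref{chain} for $i=4$.
\end{proof}

\begin{lemma}\label{lem:I5}
For a small constant $\kappa>0$, inequality \eqref{chain} holds for $i=5$ with
\[
\cI_5=\sum_{|\alpha|+|\beta|\le N,\ |\alpha|\le N-1}\kappa^{|\beta|}\|\pt^\alpha_\beta f^\perp\|^2.
\]
\end{lemma}

\begin{proof}
The function $f^\perp$ solves
\begin{gather*}
(\cT-\Phi+\bL+\zeta)f^\perp=\mathcal G+\cN+p^{-1}\chi h-r,\\
\mathcal G=(E+u\times B)\cdot Vp-(\cT-\Phi+\zeta)\bP f.
\end{gather*}
The function $\mathcal G$ is $p$ times a polynomial in $V$. Its coefficients are combinations of $\pt_ta$, $\pt_tb-E$, $\pt_tc$ and $\nabla(a,b,c)$, up to $O(\varrho)$ in $H^{N-1}$. By \eqref{fluid}, for the indices occurring in $\cI_5$,
\[
\|\pt^\alpha_\beta\mathcal G\|\lesssim d_0+d_1+d_2+\varrho.
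\]

We apply $\pt^\alpha_\beta$ to the equation and multiply by $\phi=\pt^\alpha_\beta f^\perp$. Integration by parts in $v$ gives $\|\bP\phi\|_*\lesssim d_0$, so $\langle\bL\phi,\phi\rangle\ge c_0\|\phi\|_*^2-Cd_0^2$.

The commutators of $\pt_\beta$ with $v\cdot\nabla_x$ and with $\bL$ contain fewer than $|\beta|$ velocity derivatives of $f^\perp$. The commutator with $\zeta$ has coefficients $O(\omega\vv^5)$ and is covered by \eqref{zeta}. The terms involving $\Phi$, the force, or $x$-derivatives of $\bL$ are estimated as in Step 2 of Lemma \ref{lem:I0}. Thus
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\phi\|^2+c_0\|\phi\|_*^2+\|\zeta^{1/2}\phi\|^2
\le{}&C\sum_{\substack{|\alpha'|+|\beta'|\le N\\0<|\beta'|<|\beta|}}\|\pt^{\alpha'}_{\beta'}f^\perp\|_*^2
+\eta'\sum_{\substack{\alpha'\le\alpha\\\beta'\le\beta}}\|\zeta^{1/2}\pt^{\alpha'}_{\beta'}f^\perp\|^2\\
&+C(d_0+d_1+d_2)\sqrt\cD+\adm.
\end{align*}
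We multiply by $\kappa^{|\beta|}$ and sum. Choosing first $\kappa$ and then $\eta'$ small proves the lemma.
\end{proof}

\subsection{Energy Estimate for the Vector Potential}
\hspace*{\fill}

This subsection concerns $I_1$ only. Define $\widehat\Theta$ by $\widehat\Theta M=L^{-1}(\Theta M)$, and put $\widehat\Pi=[\widehat\Theta]$. This is a moment of $f^\perp$. The corrected canonical momentum is
\begin{equation}\label{mdef}
m=\cA+n,\qquad n=\Ler\big(b-\dv\widehat\Pi+\Delta(\nu_0(T)E)+E\times B^\e\big).
\end{equation}
Since $N\ge5$,
\begin{equation}\label{nbound}
\|n\|\lesssim\sum_{|\alpha|\le N}\|\pt^\alpha(f,E)\|,\qquad\|\nabla n\|_{H^1}\lesssim d_0+d_1+d_3+\sqrt{\omega\cE}.
\end{equation}

\begin{lemma}\label{lem:potential}
Inequality \eqref{chain} holds for $i=6$ with $\cI_6=\frac12\|m\|^2$.
\end{lemma}

\begin{proof}
Call a vector field \emph{negligible} if its $L^2$ norm is at most
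\[
C\big(\sqrt{\omega\cD}+\omega\sqrt\cE+\cD+\hn+\|\nabla r\|\big).
\]
Since $\|m\|\lesssim\sqrt\cE$, the inner product of $m$ with such a field is admissible. We write $\simeq$ for equality up to negligible fields. Because $\cD$ contains $d_6^2$,
\begin{equation}\label{allgrad}
\|\nabla X\|_{H^1}+\|X\|_{L^\infty}\lesssim\sqrt\cD+\sqrt{\omega\cE}\qquad\text{for }X=E,\ B,\ [\psi].
\end{equation}

\emph{Step 1. The momentum equation.} Take $\psi=V$ in \eqref{moment}. The terms $\cN$ and $r$ drop out. By \eqref{TV},
\[
\cX_V\simeq-\dv(u\otimes b)+a(\nabla T+E+u\times B)+b\times B^\e\simeq b\times B^\e.
\]
By the Maxwell equations and \eqref{allgrad},
\[
b\times B^\e\simeq\curl B\times B^\e-\pt_t(E\times B^\e)+E\times(\pt_tB^a-\curl E)\simeq-\pt_t(E\times B^\e).
\]
Also $[V\otimes V]=(Ta+c)I+\Pi$. The projection $\Ler$ removes the pressure, and $\pt_t\cA=-\Ler E$ cancels the electric force. Hence
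\begin{equation}\label{canon}
\pt_t\big(\cA+\Ler(b+E\times B^\e)\big)\simeq\Ler(u\times B-\dv\Pi).
\end{equation}

\emph{Step 2. The stress.} Take $\psi=\widehat\Theta$ in \eqref{moment}. By the symmetry of $\bL$ we have $\int\widehat\Theta p\,\bL f\,\dd v=\Pi$, and by parity $\int\widehat\Theta Vp^2\dd v=0$. By isotropy and \eqref{nu}, the contribution of $\bP f$ to $\dv[V\widehat\Theta]$ is $\St(\nu_0b)$. Therefore
\[
\Pi=-\pt_t\widehat\Pi-\St(\nu_0b)-\dv\Xi+\cX_{\widehat\Theta},\qquad\Xi=\int V\otimes\widehat\Theta\,pf^\perp\,\dd v.
\]

We claim that $\dv\cX_{\widehat\Theta}$ is negligible. This is clear for the terms with $h$ and $r$. Every other linear term is a moment of $f$, a first derivative of such a moment, or a component of $(E,B)$, multiplied by a coefficient which is $O(\sqrt\omega)$ and whose gradient is $O(\omega)$. Its divergence is negligible by \eqref{allgrad}. The remaining terms are bilinear in $(f,E,B)$. In their divergence one factor is differentiated and the other can be put in $L^\infty_x$, which gives the bound $C(\cD+\omega\cE)$.

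We have $\Ler\dv\St(\nu_0b)=\Ler\Delta(\nu_0b)$, and by Amp\`ere's law
\[
\Delta(\nu_0b)\simeq\Delta(\nu_0\curl B)-\pt_t\Delta(\nu_0E).
\]
Inserting these relations in \eqref{canon} and recalling \eqref{mdef}, we obtain
\begin{equation}\label{meq}
\pt_tm\simeq\Ler\big(\Delta(\nu_0\curl B)+\dv\dv\Xi+u\times B\big).
\end{equation}

\emph{Step 3. The estimate.} We multiply \eqref{meq} by $m$. Since $\Delta m=-\curl B+\Delta n$ and $\nu_0\ge c_0$,
\begin{align*}
\langle m,\Delta(\nu_0\curl B)\rangle&\le-c_0d_6^2+C\|\Delta n\|d_6,\\
|\langle m,\dv\dv\Xi\rangle|&\lesssim(d_6+\|\Delta n\|)d_0.
\end{align*}
In the last term of \eqref{meq} we write $B=\curl m-\curl n$. As $\dv m=0$, the field $\curl m\times m$ is the divergence of $m\otimes m-\frac12|m|^2I$. Hence
\[
|\langle m,u\times B\rangle|\lesssim\|\nabla u\|_{L^\infty}\|m\|^2+\|u\|_{L^\infty}\|m\|\|\nabla n\|,
\]
which is admissible. Together with \eqref{nbound}, this proves the lemma.
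\end{proof}

\subsection{Weighted Energy Estimate and Conclusion}
\hspace*{\fill}

\begin{lemma}\label{lem:h}
If $\e$ and $\delta_1$ are small, there is a quadratic functional $\mathcal J$, equivalent to $\hn^2$, such that
\[
\frac{\dd}{\dd t}\mathcal J+c_0\|h\|_{N,k+1/2}^2\le C\big(\omega\sqrt\cE+\|R\|_{N,k}\big)\sqrt{\mathcal J}.
\]
\end{lemma}

\begin{proof}
We apply $\pt^\alpha_\beta$ to the second equation of \eqref{split} and multiply by $\vv^{2k}\pt^\alpha_\beta h$. By Lemma \ref{lem:poly}(2), the term $\cC(F^a,\pt^\alpha_\beta h)-\chi\pt^\alpha_\beta h$ contributes at most $-c_0\|\vv^{k+1/2}\pt^\alpha_\beta h\|^2$.

The force acting on the weight, its commutators with $\pt^\alpha_\beta$, and the terms $\cC(pf,h)$ and $Q(h,h)$ contribute at most $C(\e+\delta_1)\|h\|_{N,k+1/2}^2$. Here we use Lemma \ref{lem:poly}(1) and the fact that $p$ absorbs all polynomial weights. For the same reasons, the terms containing $\Lambda$ or $\zeta$ have $H^N_k$ norm at most $C\omega\sqrt\cE$.

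There remain the commutators with $\cC(F^a,\cdot)$, $\chi$ and $v\cdot\nabla_x$. They involve only derivatives $\pt^{\alpha'}_{\beta'}h$ for which $(|\alpha'|+|\beta'|,|\beta'|)$ precedes $(|\alpha|+|\beta|,|\beta|)$ in the lexicographic order. They are bounded by
\[
C\|\vv^{k+1/2}\pt^{\alpha'}_{\beta'}h\|\,\|\vv^{k+1/2}\pt^\alpha_\beta h\|.
\]
They are absorbed if we take $\mathcal J=\sum\kappa_{\alpha\beta}\|\vv^k\pt^\alpha_\beta h\|^2$, with positive constants $\kappa_{\alpha\beta}$ which decrease fast enough along this order.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:stab}}]
For small $\lambda>0$, put $\lambda_i=\lambda^{1-2^{-i}}$ and $\cI=\sum\lambda_i\cI_i$, omitting $i=6$ on $I_2$. The functional $\cI_0$ is equivalent to $\sum_{|\alpha|\le N}\|\pt^\alpha(f,E,B)\|^2$, since $|z|\lesssim\e$ and its last term is cubic. Also $|\cI_i|\lesssim\cI_0$ for $1\le i\le4$. By \eqref{nbound}, $\cI$ is therefore equivalent to $\cE$ once $\lambda$ is small and fixed.

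For $l<i$ we have $\lambda_i^2/\lambda_l\le\lambda$, so
\[
C\lambda_id_l\sqrt\cD\le\frac{c_0}{12}\lambda_ld_l^2+C'\lambda\cD.
\]
We fix $\lambda$ so small that the terms $C'\lambda\cD$ are absorbed by $\sum c_0\lambda_id_i^2$. This is possible because $\lambda/\lambda_6\to0$ as $\lambda\to0$. Next we fix $\eta$ in the admissible terms. Finally we take $\e$ and $\delta_1$ small, to absorb the term $(\e+\sqrt\cE)\cD$ in $\cR$. Lemmas \ref{lem:I0}--\ref{lem:potential} then give
\begin{equation}\label{final}
\frac{\dd}{\dd t}\cI+c_0\cD\lesssim\omega\cE+(\hn+\|\nabla r\|)\sqrt\cE+\hn^2+\|r\|_{N,0}^2.
\end{equation}

Set
\[
S(t)=\sup_{[t_0,t]}\sqrt\cE,\qquad X(t)=\sqrt{\cE(t_0)}+\|h(t_0)\|_{N,k}+\sqrt\e+\int_{t_0}^t\omega S\,\dd s.
\]
By Lemma \ref{lem:h} and Proposition \ref{prop:app}(4),
\[
\sup_{[t_0,t]}\hn+\int_{t_0}^t\hn\,\dd s\lesssim X(t).
\]
Integrating \eqref{final}, we get $S^2+\int_{t_0}^t\cD\,\dd s\lesssim X^2+SX$. Hence $S\lesssim X$. Since $\int\omega\,\dd t\le C$, Gronwall's lemma gives $X(t)\lesssim X(t_0)$, and the proposition follows.
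\end{proof}

\section{Global Existence}\label{sec:global}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\emph{Step 1. Local solutions.} Fix $\e$, and decrease $\delta_1$ if necessary. For data satisfying \eqref{apriori} at some time in $I_i$, system \eqref{split} has a solution on a time interval whose length depends only on $\e$. The norms $\cE$ and $\hn$ are continuous there, and the corresponding dissipation rates are integrable.

This follows from the usual iteration for hard spheres, as in \cite{Guo}. In the two kinetic equations one evaluates at the new iterate the transport terms, $(\zeta-\Phi)f$, the term $\chi h$ on the left, and the collision frequencies of $M$ and $F^a$. The force and all other terms are taken from the previous iterate. The remaining part of $\bL$ is bounded, and the gain part of $\cC(F^a,\cdot)$ is dominated by the loss part with a constant less than one, by the proof of Lemma \ref{lem:poly}. The other terms which grow with $v$ are small or are absorbed by $\zeta$. Thus the commutator and product estimates of Section \ref{sec:apriori} bound the iterates for a short time, and the same estimates without derivatives make them converge. The divergence constraints are propagated by the continuity equation.

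\emph{Step 2. Continuation.} On $I_1$ we take $f(0)=0$ and $h(0)=F^{\rm in}-F^a(0)$, and we have $\cA(0)=\Ler(A^{\rm in}-A^a(0))$. By Proposition \ref{prop:app}(5), $\cE+\hn^2\lesssim\delta^2+\e$ at $t=0$. If $\delta_0$ and $\e_0$ are small, Proposition \ref{prop:stab} strictly improves \eqref{apriori}. So the solution exists on all of $I_1$, and
\begin{equation}\label{boundI1}
\cE+\hn^2\lesssim\delta^2+\e\qquad\text{on }I_1.
\end{equation}
At $t=\e^{-3}$ we pass to the second approximate solution and restart with $f=0$ and $h=F^\e-F^a$. By \eqref{boundI1} and Proposition \ref{prop:app}(5), the new data satisfy $\cE+\hn^2\lesssim\delta^2+\e^{1/2}$. The same argument continues the solution to all of $I_2$. In particular,
\begin{equation}\label{boundall}
\sup_{t\ge0}\big(\|F^\e-F^a\|_{N,k}+\|(E^\e-E^a,B^\e-B^a)\|_{H^N}\big)\lesssim\delta+\e^{1/4}.
\end{equation}
The solution is classical because $H^5(\R^6)\subset C^1(\R^6)$.

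\emph{Step 3. Positivity and uniqueness.} By \eqref{boundall} and Proposition \ref{prop:app}(3), $F^\e(t,x,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:poly}(2) with the weight $k-3$. Let $F_\pm$ be the positive and negative parts of $F^\e$, and let $Q^+$ be the gain term. Then
\[
\cT F_-\le2Q^+(F_-,F_+)-F_-\int|v-v_*|F^\e(v_*)\,\dd v_*.
\]
The proof of Lemma \ref{lem:poly}(2) gives $\frac{\dd}{\dd t}\|\vv^{k-3}F_-\|^2\lesssim\|\vv^{k-3}F_-\|^2$. Hence $F_-=0$.

Let $(F^\e+g,E^\e+E',B^\e+B')$ be another solution in the stated class with the same data, and let $\cT'$ be its transport operator. Then
\[
\cT'g=\cC(F^\e,g)+Q(g,g)-(E'+v\times B')\cdot\nabla_vF^\e.
\]
As long as $\|g\|_{N,k}$ is small, Lemma \ref{lem:poly} gives a linear Gronwall inequality for $\|\vv^{k-3}g\|^2+\|(E',B')\|^2$. By continuity in time, the two solutions coincide.

\emph{Step 4. The bound \eqref{thm1est}.} By construction, $F^a-M_{0,T}-\Lambda_0$, $E^a$ and $B^a$ are $O(\e)$ in the norms of \eqref{thm1est}. Subtracting the equations for $T$ and $T^0$ gives
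\[
\frac{\dd}{\dd\tau}\|T-T^0\|_{L^2_y}^2\lesssim\|\nabla_yT^0\|_{L^\infty}^2\|T-T^0\|_{L^2_y}^2.
\]
By \eqref{Tdecay} and interpolation with $H^3_y$,
\begin{equation}\label{TT0}
\sup_{\tau\ge0}\|T-T^0\|_{L^2_y}\lesssim\e,\qquad\sup_{\tau\ge0}\|T-T^0\|_{L^\infty}\lesssim\e^{1/2}.
\end{equation}
Now \eqref{thm1est} follows from \eqref{boundall} and the Sobolev embedding.

\emph{Step 5. Large time behaviour.} On $I_2$, Proposition \ref{prop:stab} and \eqref{gradf} show that
\[
\|\nabla_x(F^\e-F^a)\|^2+\|\nabla E\|^2+\|\nabla^2B\|^2
\]
is integrable in time. Its time derivative is bounded, by the equations and \eqref{boundall}, so it tends to zero. By interpolation with \eqref{boundall}, $F^\e-F^a$, $E$ and $B$ tend to zero uniformly. Finally $(F^a,E^a,B^a)\to(\mu,0,0)$ uniformly, by \eqref{Tdecay}.
\end{proof}

\section{Limit to the Nonlinear Heat Equation}\label{sec:limit}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
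In the variable $y$, estimate \eqref{boundall} gives
\begin{equation}\label{macroerr}
\sup_{t\ge0}\big(\|\vv^k(F^\e-F^a)\|_{L^2_{y,v}}+\|E^\e-E^a\|_{L^2_y}\big)\lesssim\e^{3/2}.
\end{equation}
By construction, $F^a-M_{0,T}-\Lambda_0$ is $O(\e)$ in the same norm. Together with \eqref{TT0}, this proves \eqref{conv1}.

Let $(\bar A,U)$ be the solution of Lemma \ref{lem:limit} on the whole half line $\tau\ge0$, and let $w$ be the corresponding oscillation. By \eqref{TT0} and interpolation, $T-T^0\to0$ in every $H^m_y$, uniformly in $\tau$. Hence $\bar A\to\bar A^0$ in every $H^m_y$, locally uniformly in $\tau$. The $L^2$ estimate for the linear equation of $U$ then shows that $U\to U^0$ in $L^2_y$, locally uniformly in $\tau$. By the decay \eqref{Udecay}, this last convergence is uniform on $[0,\infty)$.

On $I_1$ we have, in $L^2_y$,
\[
\e^{-1}j[F^a]=w+j^\ell+O(\e^2),\qquad\e^{-1}E^a=\nabla_yT+\pt_\theta w+E^\ell+O(\e^2).
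\]
On $I_2$ the same formulas hold with error $O(\e^{3/4})$, because $\|U\|_{L^2_y}\lesssim\e^{3/4}$ there and the layer is exponentially small. Combining this with \eqref{macroerr} proves \eqref{conv2}.

For small $\e$ the interval $[0,\tau_0/\e^2]$ lies in $I_1$, and there
\[
\e^{-2}B^\e=\curl_y\big(\bar A-w+A^\ell-\e^2A_3+\e^{-1}\cA\big).
\]
By \eqref{boundI1}, $\e^{-1}\|\cA\|_{L^2_y}=\e^{1/2}\|\cA\|_{L^2_x}\to0$. This proves \eqref{conv3}.
\end{proof}

\appendix
\section{Appendix}

The first lemma concerns Gaussian weights. For a function $\phi(v)$, define
\[
\Gamma_\phi(f_1,f_2)=\iint|v-v_*|\,\phi(v_*)\big[f_1(v')f_2(v_*')-f_1(v)f_2(v_*)\big]\dd\sigma\dd v_*.
\]
Since $p(v')p(v_*')=p(v)p(v_*)$, the operators of Section \ref{sec:apriori} are $\Gamma=\Gamma_p$ and $\bL f=-\Gamma_p(Tp,f)-\Gamma_p(f,Tp)$.

\begin{lemma}\label{lem:gauss}
Let $(u,T)$ lie in a compact subset of $\R^3\times(0,\infty)$.
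\begin{enumerate}
\item $\bL$ is self-adjoint in $L^2_v$, and $\int f\,\bL f\,\dd v\ge c_0|f^\perp|_{1/2}^2$.
\item For any first order derivative $\pt$ in $x$ or $v$,
\[
\pt\Gamma_\phi(f_1,f_2)=\Gamma_{\pt\phi}(f_1,f_2)+\Gamma_\phi(\pt f_1,f_2)+\Gamma_\phi(f_1,\pt f_2).
\]
Moreover $|\Gamma_\phi(f_1,f_2)|_{-1/2}\lesssim|\phi|_1\big(|f_1|_{1/2}|f_2|_0+|f_1|_0|f_2|_{1/2}\big)$.
\item $Q$ acts continuously on $M^{1/2}\cS(\R^3)$. For $s\in\R$, the operator $(L+\ii s)^{-1}$ acts continuously on its microscopic elements and depends smoothly on $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is classical \cite[Chapter 7]{CIP}. The Leibniz rule in (2) expresses translation invariance. For the gain term we test with $g$ and apply the Cauchy--Schwarz inequality in the measure $|v-v_*|\dd\sigma\dd v_*\dd v$ to the factors $f_1(v')f_2(v_*')$ and $\phi(v_*)g(v)$. The pre-post collisional change of variables then gives the bound. The loss term is estimated directly.

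For $Q$, part (3) follows from (2) and $\vv\le\langle v'\rangle\langle v_*'\rangle$. For $L$ we may take $M=\mu$. Then $\bL=\nu-K$, where $\nu$ is smooth and comparable to $\vv$. By \cite[Chapter 7]{CIP}, the kernel of $K$ at $(v,v+z)$ is a linear combination of
\[
|z|\,e^{-(|v|^2+|v+z|^2)/4}\qquad\text{and}\qquad|z|^{-1}e^{-|z|^2/8-(2v\cdot z/|z|+|z|)^2/8}.
\]
Hence $K$ is bounded in each polynomially weighted $L^2$ space. The $v$-derivatives of the kernel obey similar bounds, and their $z$-gradients are integrable in $z$. So $K$ gains one derivative on rapidly decreasing functions. If $(\bL+\ii s)f=g\in\cS$, the identity $f=(g+Kf)/(\nu+\ii s)$ gives first all weights and then all derivatives. Smoothness in $s$ follows from the resolvent identity.
\end{proof}

The second lemma concerns polynomial weights. Estimates of this kind are well known \cite{MV,GMM}. We include a proof because our background $H$ need not be positive.

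\begin{lemma}\label{lem:poly}
Let $k\ge64$.
\begin{enumerate}
\item $|Q(f,g)|_{k-1/2}\lesssim|f|_k|g|_{k+1/2}+|f|_{k+1/2}|g|_k$.
\item For each $K$ there is $0\le\chi\in C_c^\infty(\R^3)$ with the following property. If $\rho[H]\ge\frac12$, $\|H\|_{L^1}\le4$ and $|H|_{k+3}\le K$, then
\[
\int\big(\cC(H,h)-\chi h\big)h\,\vv^{2k}\,\dd v\le-\tfrac18|h|_{k+1/2}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The gain term is symmetric in its arguments, and
\[
\int Q^+(f,g)\phi\,\dd v=\iiint|v-v_*|f(v)g(v_*)\phi(v')\,\dd\sigma\dd v_*\dd v.
\]
Let $\gamma=|v'-v_*|/|v-v_*|$. Its law under $\dd\sigma$ is $2\gamma\,\dd\gamma$ on $[0,1]$. For fixed $v_*$, the change of variables $v\mapsto v'$ of \cite{ADVW} gives
\[
\iint\psi(\gamma)|\phi(v')|^2\dd\sigma\dd v=2|\phi|_0^2\int_0^1\psi(\gamma)\gamma^{-2}\dd\gamma\qquad\text{for }\psi\ge0.
\]
The Cauchy--Schwarz inequality with the weights $\gamma^{\mp3/2}$ then yields, for $l\ge0$,
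\begin{equation}\label{cov}
\iint\gamma^l|f(v)||\phi(v')|\,\dd\sigma\dd v\le\frac2{l+1/2}\,|f|_0|\phi|_0.
\end{equation}
We have $|v-v_*|\langle v'\rangle^{k-1/2}\lesssim\vv^{k+1/2}+\langle v_*\rangle^{k+1/2}$. So \eqref{cov} with $l=0$, and its version with $v$ and $v_*$ exchanged, prove (1) for the gain term. The loss term is estimated directly.

For (2), note that $\langle v'\rangle\le\gamma\vv+2\langle v_*\rangle$. Therefore
\[
|v-v_*|\langle v'\rangle^{k-1/2}\le\gamma^{k-1/2}\vv^{k+1/2}+C\vv^{k-1/2}\langle v_*\rangle^{k+1/2}.
\]
By \eqref{cov}, the two gain terms contribute at most
\[
\frac4k\|H\|_{L^1}|h|_{k+1/2}^2+C|h|_k|h|_{k+1/2}\le\frac14|h|_{k+1/2}^2+C|h|_k|h|_{k+1/2}.
\]
Since $\int|v-v_*|H(v_*)\dd v_*\ge\frac12\vv-C$, the two loss terms contribute at most $-\frac12|h|_{k+1/2}^2+C|h|_k^2$. The total is at most $-\frac15|h|_{k+1/2}^2+C|h|_k^2$. It remains to choose $\chi\ge C-(\frac15-\frac18)\vv$.
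\end{proof}

Finally we recall the relaxation theorem for the spatially homogeneous hard sphere equation. For the uniform moment and $L^3$ bounds see Mouhot--Villani \cite{MV} and the references there. The exponential convergence, with a constant depending only on the mass, the energy and the $L^2$ norm of the datum, is due to Mouhot \cite{Mouhot}.

\begin{lemma}\label{lem:hom}
Let $H(0)\ge0$ range over a bounded subset of $\cS(\R^3)$, with unit mass and zero momentum. Let $H$ be the conservative solution of $\pt_tH=Q(H,H)$, and let $M$ be the Maxwellian with the same moments. Then, uniformly over this set and for every $j$,
\[
\sup_{t\ge0}\big(\|\vv^jH\|_{L^1}+\|H\|_{L^3}\big)\le C_j,\qquad\|H(t)-M\|_{L^1}\le Ce^{-c_0t}.
\]
In particular, by H\"older's inequality, $|H(t)-M|_j$ decays exponentially for every $j$.
\end{lemma}

\end{document}
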